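\documentclass{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,hyperref}

\newtheoremstyle{slanted}{\topsep}{\topsep}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{headed}{\topsep}{\topsep}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{headed}
\newtheorem{pg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\kk}{\Bbbk}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\e}[1]{\varepsilon_{#1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\clG}[1]{\mathbf{G}(#1)}
\newcommand{\pgref}[1]{\textup{(\ref{#1})}}
\DeclareMathOperator{\HH}{H}
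\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Rings of class $\clG{r}$ by substitution of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $Q$ be a power series ring in three variables over a
  field. Christensen, Veliche, and Weyman proved that $Q$ has
  non-Gorenstein quotients of class $\clG{r}$ for all $r\ge 3$. We give
  a short proof: substituting powers for the variables carries the
  multiplication table of the Koszul homology of a Gorenstein ring
  directly to the desired quotient. The argument yields every $r\ge 2$
  together with every type $t \ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\kk$ be a field, let $Q=\kk[[x,y,z]]$, and write $\n$ for its
maximal ideal. To an $\n$-primary ideal $\fa\subseteq\n^2$ one attaches
the Koszul homology algebra $A$ of the ring $Q/\fa$. Weyman \cite{W}
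and Avramov, Kustin, and Miller \cite{AKM} determined the possible
multiplication tables of such algebras. The table of interest here,
called $\clG{r}$, has the products $\ee_i\ff_i=\bg=\ff_i\ee_i$ for
$1\le i\le r$, with $\ee_i\in A_1$ and $\ff_i\in A_2$, and no others in
positive degrees.

If $Q/\fa$ is Gorenstein, then $\fa$ is called a Gorenstein ideal, and
unless the ring is a complete intersection it has a table of this
form. Avramov \cite{A} conjectured that the table occurs only for
Gorenstein rings. The first counterexamples, with $2\le r\le 5$, are
due to Christensen and Veliche \cite{CV}. The purpose of this note is
to give a short proof of the next result of Christensen, Veliche, and
Weyman \cite[thm.~1.1]{CVW}, which they state for $r\ge3$.

\begin{thm}
  \label{thm:main}
  For every field $\kk$ and every $r\ge 2$, the ring $\kk[[x,y,z]]$ has
  an artinian quotient of class $\clG{r}$ that fails to be Gorenstein.
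\end{thm}

The rings in \cite{CVW} come from \emph{trimming} a Gorenstein ideal,
that is, replacing a generator $g$ with $\n g$. There, a rank estimate
and the classification of multiplication tables identify the class and
bound $r$ from below; the matching upper bound comes from calculations
with explicit Pfaffians and Koszul cycles. Closest to the present note
is the work of VandeBogert \cite{V1}, who squares the variables in the
matrices of \cite{CVW} and trims several generators at once. He obtains
every $r\ge2$, with arbitrarily large type, by combining the same lower
bound and the classification with graded Betti numbers read off from
trimming complexes. VandeBogert \cite{V2} and Ferraro and Hardesty
\cite{FH} treat more general trimmings by constructing products on free
resolutions.

We use VandeBogert's construction; the simplification lies in the
proof. Square the variables in the generators of a Gorenstein ideal
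$\fg$ to get an ideal $\fh=(h_1,\dots,h_\ell)$, and set
$\fa=(h_1,\dots,h_r)+\n\fh$. The substitution extends to the Koszul
complex by $\e{x}\mapsto x\e{x}$, $\e{y}\mapsto y\e{y}$, and
$\e{z}\mapsto z\e{z}$, so in positive degrees it supplies an extra
factor from $\n$. A congruence modulo $\fg$ thus becomes a congruence
modulo $\n\fh\subseteq\fa$, and the multiplication table for $Q/\fa$
can be copied from the one for $Q/\fg$. This is
Theorem~\pgref{thm:lift}. It needs neither the classification, nor rank
estimates, nor Pfaffians, nor a resolution of $Q/\fa$. Beyond textbook
facts, our proof of Theorem~\pgref{thm:main} quotes only Poincar\'e
duality for Gorenstein rings \cite{AG}. In Proposition~\pgref{prp:type}
we also prescribe the type; in particular, it can be $2$, as it is in
\cite{CVW}.

\section{Power series rings}

\noindent
Throughout, $K$ is the Koszul complex of $Q$: the exterior algebra over
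$Q$ on $\e{x},\e{y},\e{z}$, with $\partial\e{x}=x$, $\partial\e{y}=y$,
and $\partial\e{z}=z$. It is a free resolution of $\kk$. For an
$\n$-primary ideal $\fa\subseteq\n^2$, the Koszul homology algebra of
$Q/\fa$ is $A=\HH(K/\fa K)$. Its elements are represented by
\emph{cycles modulo} $\fa$, that is, by elements $u\in K$ with
$\partial u\in\fa K$. There are natural identifications
\begin{equation*}
  \tag{$\ast$}
  A_1\cong\fa/\n\fa \qquad\text{and}\qquad
  A_3=\Soc(Q/\fa)\,\e{x}\e{y}\e{z}\:,
\end{equation*}
the first of which is induced by $u\mapsto\partial u$. The \emph{type}
of $Q/\fa$ is $\rank_\kk A_3$; it equals $1$ precisely when the ring is
Gorenstein. In that case the product $A_1\times A_2\to A_3\cong\kk$ is a
perfect pairing; this is the Poincar\'e duality theorem of Avramov and
Golod \cite{AG}.

\begin{pg}[The class $\clG{r}$]
  \label{class}
  Let $r\ge2$. By definition, see \cite[2.1]{AKM}, the ring $Q/\fa$ is
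  of class $\clG{r}$ if $A_{\ge1}$ has a homogeneous basis that
  includes elements $\ee_1,\dots,\ee_r\in A_1$,
  $\ff_1,\dots,\ff_r\in A_2$, and $\bg\in A_3$ with
  \begin{equation*}
    \ee_i\ff_i=\bg=\ff_i\ee_i\quad\text{for } 1\le i\le r\:,
  \end{equation*}
  and all other products of two basis elements are zero.
\end{pg}

\begin{pg}[Substitution]
  \label{subst}
  Fix an integer $s\ge1$; for Theorem~\pgref{thm:main} one only needs
  $s=1$. Let $\varphi\colon Q\to Q$ send $f(x,y,z)$ to
  $f(x^{s+1},y^{s+1},z^{s+1})$, and extend it to a ring homomorphism
  $\varphi\colon K\to K$ by
  \begin{equation*}
    \varphi(\e{x})=x^s\e{x}\,,\qquad \varphi(\e{y})=y^s\e{y}\,,\qquad
    \varphi(\e{z})=z^s\e{z}\:.
  \end{equation*}
  The equality $\partial\varphi=\varphi\partial$ holds on $Q$ and on
  $\e{x},\e{y},\e{z}$, hence on $K$. Moreover,
  \begin{equation}
    \label{eq:gain}
    \varphi(K_{\ge1})\subseteq\n^sK\:.
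  \end{equation}
\end{pg}

The following lemma is a standard instance of flat base change.

\begin{lem}
  \label{lem:flat}
  For an ideal $\fg$ in $Q$ and $\fh=\varphi(\fg)Q$, the map $\varphi$
  induces an isomorphism $\HH(K/\fg K)\to\HH(K/\fh K)$.
\end{lem}

\begin{proof}[\bf Proof]
  Let $K'$ be the complex $K$ with $Q$ acting through $\varphi$. The
  monomials $x^ay^bz^c$ with $0\le a,b,c\le s$ form a basis for $Q$
  over $\varphi(Q)$, so $K'$ is also a free resolution of $\kk$. The
  $Q$-linear chain map $\varphi\colon K\to K'$ lifts the identity of
  $\kk$, so it is a homotopy equivalence. It remains one after
  tensoring with $Q/\fg$, and $K'/\fg K'=K/\fh K$.
\end{proof}

\begin{thm}
  \label{thm:lift}
  Let $\fg\subseteq\n^2$ be an $\n$-primary Gorenstein ideal with
  minimal generators $g_1,\dots,g_\ell$, and assume that
  $G=\HH(K/\fg K)$ has $G_1\cdot G_1=0$. Set $h_i=\varphi(g_i)$ and
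  $\fh=(h_1,\dots,h_\ell)$. If $2\le r<\ell$ and $\fa$ is an ideal with
  \begin{equation}
    \label{eq:a}
    (h_1,\dots,h_r)+\n^s\fh\:\subseteq\:\fa\:\subseteq\:
    (h_1,\dots,h_r)+\n\fh\:,
  \end{equation}
  then $Q/\fa$ is artinian of class $\clG{r}$ and of type
  $1+\rank_\kk\Soc(\fh/\fa)\ge2$.
\end{thm}

\begin{proof}[\bf Proof]
  Like $\fg$, the ideals $\fh$ and $\fa$ contain powers of $x$, $y$,
  and $z$, so they are $\n$-primary; also
  $\fa\subseteq\fh\subseteq\n^{s+1}$. Set $A=\HH(K/\fa K)$.

  We first copy the products. Choose $u_i\in K_1$ with
  $\partial u_i=g_i$; by $(\ast)$ they represent a basis for $G_1$. Let
  $w\in K_3$ represent a generator of $G_3$, and use Poincar\'e duality
  to choose $v_1,\dots,v_\ell\in K_2$ that represent the dual basis for
  $G_2$. For all $i$ and $j$ one then has
  \begin{equation*}
    \partial v_j\in\fg K_1\,,\quad \partial w\in\fg K_2\,,\quad
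    u_iu_j\in\partial K_3+\fg K_2\,,\quad
    u_iv_j-\delta_{ij}w\in\fg K_3\:.
  \end{equation*}
  Apply $\varphi$ to these relations, noting that \eqref{eq:gain} and
  \eqref{eq:a} give
  \begin{equation*}
    \varphi(\fg K_{\ge1})\:\subseteq\:\n^s\fh K\:\subseteq\:\fa K\:.
  \end{equation*}
  By the first two relations, $\varphi(v_j)$ and $\varphi(w)$ are
  cycles modulo $\fa$; call their classes $\ff_j$ and $\bg$. For
  $i\le r$ one has $\partial\varphi(u_i)=h_i\in\fa$, so $\varphi(u_i)$
  represents a class $\ee_i$ in $A$. The last two relations become
  \begin{equation}
    \label{eq:table}
    \ee_i\ee_{i'}=0\quad\text{and}\quad \ee_i\ff_j=\delta_{ij}\bg
    \qquad\text{for } i,i'\le r \text{ and } j\le\ell\:.
  \end{equation}

  Next we extend these classes to a basis. Let $W$ be the kernel of the
  natural map $\pi\colon A\to\HH(K/\fh K)$. By Lemma~\pgref{lem:flat}
  the elements $\varphi(u_i)$, $\varphi(v_j)$, and $\varphi(w)$, with
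  $1\le i,j\le\ell$, represent a basis for $\HH_{\ge1}(K/\fh
  K)$. Hence the images under $\pi$ of
  \begin{equation}
    \label{eq:basis}
    \ee_1,\dots,\ee_r,\ \ff_1,\dots,\ff_\ell,\ \bg
  \end{equation}
  are linearly independent, and they span the image of $\pi$ in degrees
  $2$ and $3$. They do so in degree $1$ as well: there $\pi$ is the map
  $\fa/\n\fa\to\fh/\n\fh$, whose image is spanned by the classes of
  $h_1,\dots,h_r$ by \eqref{eq:a}. Thus \eqref{eq:basis} together with
  a homogeneous basis for $W$ is a basis for $A_{\ge1}$.

  It remains to see that $W$ contributes no products. A representative
  of a class in $W$ lies in $\partial K+\fh K$, so the class also has a
  representative in $\fh K\subseteq\n^sK$. The classes \eqref{eq:basis}
  have representatives in $\n^sK$ by \eqref{eq:gain}. Since
  $\n^s\fh\subseteq\fa$, it follows that $W\cdot A_{\ge1}=0$. In view
  of \eqref{eq:table} and $A_{\ge4}=0$, the ring $Q/\fa$ is of class
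  $\clG{r}$.

  Finally, $A_3=\kk\bg\oplus W_3$, and $(\ast)$ identifies $W_3$ with
  $\Soc(\fh/\fa)$. As $r<\ell$, the map $\pi$ is not surjective in
  degree $1$. The finite length module $\fh/\fa$ is therefore non-zero,
  and so is its socle.
\end{proof}

\section{Artinian rings of class $\clG{r}$ for every $r$}

\noindent
To apply Theorem~\pgref{thm:lift} one only needs to know that there are
Gorenstein ideals with many generators; the generators themselves play
no role. This is classical: the next lemma follows from Buchsbaum and
Eisenbud \cite[prop.~6.2]{BE} and \cite[1.4.2]{A}. For completeness we
include a direct proof. It combines the three-term recurrence of the
Chebyshev polynomials with the usual degree count for extremal
Gorenstein rings; cf.\ Schenzel~\cite{S}.

\begin{lem}
  \label{lem:gor}
  For every $m\ge2$ there is an $\n$-primary Gorenstein ideal
  $\fg\subseteq\n^2$ with $2m+1$ minimal generators, such that
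  $G=\HH(K/\fg K)$ has $G_1\cdot G_1=0$.
\end{lem}

\begin{proof}[\bf Proof]
  Take a $\kk$-vector space with basis $\{b_{i,j}\}_{i,j\ge0}$ and the
  bilinear form that makes this basis orthonormal. With
  $b_{-1,j}=0=b_{i,-1}$, the rules
  \begin{equation*}
    xb_{i,j}=b_{i+1,j}+b_{i-1,j}\,,\qquad
    yb_{i,j}=b_{i,j+1}+b_{i,j-1}\,,\qquad zb_{i,j}=b_{i,j}
  \end{equation*}
  define commuting self-adjoint operators. Set $b=b_{0,0}$. The vector
  $x^iy^jb$ is $b_{i,j}$ plus terms with smaller index sum, so
  $f\mapsto fb$ maps the forms of degree $m-1$ in $x,y,z$
  isomorphically onto the span of $\{b_{i,j}\}_{i+j\le m-1}$. For
  $f\in Q$ set $\lambda(f)=\langle f_{2m-2}b,b\rangle$, where
  $f_{2m-2}$ is the component of degree $2m-2$. On forms of degree
  $m-1$ the pairing $\lambda(ff')=\langle fb,f'b\rangle$ is then
  perfect.

  Set $\fg=\{f\in Q\mid\lambda(fQ)=0\}$. The ring $S=Q/\fg$ is graded
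  and artinian, and $\lambda$ pairs $S_i$ perfectly with $S_{2m-2-i}$,
  so $S$ is Gorenstein with socle in degree $2m-2$. The ideal $\fg$
  contains no non-zero form of degree $m-1$, hence none of lower
  degree. Give $\e{x},\e{y},\e{z}$ internal degree $1$. The internal
  degrees in $G_1$ and $G_2$ are those of the minimal generators and
  relations of $\fg$, so they are at least $m$ and $m+1$,
  respectively. As $G_3$ lies in degree $2m+1$, Poincar\'e duality
  confines $G_1$ to degree $m$ and $G_2$ to degree $m+1$. Now $2m>m+1$
  yields $G_1\cdot G_1=0$, and since $S_m$ is dual to $S_{m-2}$, the
  number of generators of $\fg$ is $\binom{m+2}{2}-\binom{m}{2}=2m+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\pgref{thm:main}]
  Choose $m\ge2$ with $2m+1>r$ and let $\fg$ be as in
  Lemma~\pgref{lem:gor}. Apply Theorem~\pgref{thm:lift} with $s=1$ and
  $\fa=(h_1,\dots,h_r)+\n\fh$. The artinian ring $Q/\fa$ is of class
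  $\clG{r}$ and has type at least $2$, so it is not Gorenstein.
\end{proof}

With cubes in place of squares one can also prescribe the type. For
even $r+t\ge6$, rings as in the next statement already appear in
\cite{V1}.

\begin{prp}
  \label{prp:type}
  For all $r\ge2$ and $t\ge2$ the ring $Q$ has an artinian quotient of
  class $\clG{r}$ and type $t$.
\end{prp}

\begin{proof}[\bf Proof]
  Choose $c\in\{2,3\}$ such that $\ell=r+c+t-2$ is odd; then
  $\ell\ge5$. Let $N$ be the ideal of $Q/(x^2,y^2,z^2)$ generated by
  the first $c$ of the monomials $xy,xz,yz$; its socle is spanned by
  $xyz$. The module $M=N\oplus\kk^{t-2}$ has $\ell-r$ minimal
  generators, it is annihilated by $\n^2$, and its socle has rank
  $t-1$.

  Take $\fg$ with $\ell$ generators from Lemma~\pgref{lem:gor} and use
  the notation of Theorem~\pgref{thm:lift} with $s=2$. As
  $\varphi\colon Q\to Q$ is flat, the relations among the $h_i$ are
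  generated by the images of the relations among the $g_i$. Their
  coefficients thus lie in $\varphi(\n)Q\subseteq\n^3$ and annihilate
  $M$. Hence there is a surjection $\fh\to M$ that sends
  $h_1,\dots,h_r$ to zero and $h_{r+1},\dots,h_\ell$ to a minimal set
  of generators. Its kernel $\fa$ contains $(h_1,\dots,h_r)+\n^2\fh$,
  and if $\sum_iq_ih_i$ is in $\fa$, then minimality forces $q_i\in\n$
  for $i>r$. Thus \eqref{eq:a} holds, and by Theorem~\pgref{thm:lift}
  the ring $Q/\fa$ is of class $\clG{r}$ and type
  $1+\rank_\kk\Soc M=t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L.~L. Avramov, \emph{A cohomological study of local rings
    of embedding codepth 3}, J. Pure Appl. Algebra \textbf{216} (2012),
  2489--2506.

\bibitem{AG} L.~L. Avramov and E.~S. Golod, \emph{On the homology
    algebra of the Koszul complex of a local Gorenstein ring},
  Mat. Zametki \textbf{9} (1971), 53--58.

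\bibitem{AKM} L.~L. Avramov, A.~R. Kustin, and M.~Miller,
  \emph{Poincar\'e series of modules over local rings of small
    embedding codepth or small linking number}, J. Algebra \textbf{118}
  (1988), 162--204.

\bibitem{BE} D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures
    for finite free resolutions, and some structure theorems for ideals
    of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{CV} L.~W. Christensen and O.~Veliche, \emph{Local rings of
    embedding codepth 3. Examples}, Algebr. Represent. Theory
  \textbf{17} (2014), 121--135.

\bibitem{CVW} L.~W. Christensen, O.~Veliche, and J.~Weyman,
  \emph{Trimming a Gorenstein ideal}, J. Commut. Algebra \textbf{11}
  (2019), 325--339; arXiv:1512.02720.

\bibitem{FH} L.~Ferraro and A.~Hardesty, \emph{The Tor algebra of
    trimmings of Gorenstein ideals}, arXiv:2204.05228.

\bibitem{S} P.~Schenzel, \emph{\"Uber die freien Aufl\"osungen
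    extremaler Cohen--Macaulay-Ringe}, J. Algebra \textbf{64} (1980),
  93--101.

\bibitem{V1} K.~VandeBogert, \emph{Resolution and Tor algebra
    structures of grade 3 ideals defining compressed rings},
  arXiv:2004.06691.

\bibitem{V2} K.~VandeBogert, \emph{DG structure on length 3 trimming
    complexes and applications to Tor algebras}, J. Pure Appl. Algebra
  \textbf{226} (2022), article 107053.

\bibitem{W} J.~Weyman, \emph{On the structure of free resolutions of
    length 3}, J. Algebra \textbf{126} (1989), 1--33.

\end{thebibliography}

\end{document}
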